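# On the degrees of developables of real projective curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sedykh and Shapiro characterized convex curves in $\mathbb RP^3$ as those whose tangent developable has degree 4. We prove their conjecture on the $k$-th developable for all $n$ and $k$: this developable has degree $(k+1)(n-k)$ exactly when the curve has degree $n$. The curve may have infinitely many degenerate points. We then bound the degree of every developable of an arbitrary arc of finite type, convex or not, and show that the bound is attained for all values of the quantities involved. We also compute the local degree of each developable at every singular point of finite type.

## §1. Introduction and results

We first fix the terminology.

**Main definition.** A *curve* is a smooth map $\gamma$ of a circle or an open interval to $\mathbb RP^n$ which sends no subinterval into a hyperplane. An *arc* is such a map of a compact interval. A point $t$ is *nondegenerate* if, in homogeneous coordinates, $\gamma(t),\gamma'(t),\dots,\gamma^{(n)}(t)$ are linearly independent. Such points form an open dense set. The curve is *locally convex* if all its points are nondegenerate. It is *convex* if it meets every hyperplane with total multiplicity at most $n$.

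**Definition.** For $0\le k\le n-1$ the *$k$-th developable* $D_k(\gamma)$ is swept out by the osculating $k$-planes. We call it *well defined* if these planes extend continuously from the nondegenerate points to all points. Its *degree* is the supremum, over subspaces of dimension $n-k-1$, of the number of transversal intersections. We put $\deg\gamma=\deg D_0(\gamma)$.

Intersections are counted by their parameter values $t$, and only nondegenerate $t$ are used. By Lemma 2.1 and Sard's theorem, this gives the degree used in [SS].

**Conjecture on the $k$-th developable** [SS]. *Convexity of a closed curve is equivalent to the equality $\deg D_k(\gamma)=(k+1)(n-k)$ for one value of $k$, and also to this equality for all $k$.*

Theorem A of [SS] is the case $n=3$, $k=1$. Our first result covers all cases.

**Theorem A.** *Every curve $\gamma$ in $\mathbb RP^n$ satisfies $\deg D_k(\gamma)\ge(k+1)(n-k)$ for all $k$. The following are equivalent:*

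1. *equality holds for some $k$ such that $D_k(\gamma)$ is well defined;*
2. *equality holds for all $k$;*
3. *$\deg\gamma=n$.*

*If $\gamma$ is locally convex, these conditions hold if and only if $\gamma$ is convex.*

**Remark.** In [SS] convexity is identified with condition 3. The two notions differ only in the presence of degenerate points, as for the oval $x^4+y^4=1$. This oval shows that the last sentence of the theorem needs local convexity.

To describe how large the degree of a nonconvex curve can be, we need two sets of numbers.

**Definition.** A point $t$ is of *finite type* if all nonzero linear forms vanish on $\gamma$ to finite order at $t$. Let $0=a_1<\dots<a_{n+1}$ be the orders which occur. We call $t$ a *turning point of index $j$* if $a_{j+1}-a_j$ is even. For an arc of finite type, $s_j$ denotes the number of turning points of index $j$.

Analytic arcs and locally convex arcs are of finite type. For an arc of finite type the osculating flag $F_1(t)\subset\dots\subset F_n(t)\subset\mathbb R^{n+1}$ is smooth in $t$ (Lemma 3.3). Fix any complete flag $E$ in $\mathbb R^{n+1}$. Let $z_j$ be the number of zeros, with multiplicities, of the determinant of the map $F_j(t)\to\mathbb R^{n+1}/E_{n+1-j}$. Put $z_0=z_{n+1}=0$ and
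$$c_j=\min(j,\;n+1-j,\;k+1,\;n-k).$$

**Theorem B.** *For every arc of finite type and every flag $E$,*
$$\deg D_k(\gamma)\le (k+1)(n-k)+z_{k+1}+\sum_{j=1}^n c_j\,(s_j+z_{j-1}+z_{j+1}).$$
*For all $n,k$ and all nonnegative integers $s_1,\dots,s_n,z_1,\dots,z_n$ there are an arc and a flag with these data for which equality holds.*

For the tangent developable of a space arc the optimal bound is thus $4+s_1+2s_2+s_3+2z_1+3z_2+2z_3$. For germs there is an exact formula.

**Theorem C.** *Let $t_0$ be a point of finite type. For the restriction of $\gamma$ to any sufficiently small interval around $t_0$,*
$$\deg D_k(\gamma)=(k+1)(n-k)+\sum_{j:\ a_{j+1}-a_j\ \mathrm{even}}c_j .$$

**Remarks.** A version of the conjecture was posed much earlier by Scherk, see [Tu]. In that version all osculating planes meeting a subspace are counted, transversal or not. Turgeon [Tu] proved the lower bound. He also proved that it is strict for nonconvex *elementary* arcs, which are locally unions of two convex arcs, and left open whether this hypothesis is needed. Theorem A does without it for smooth curves with a well defined developable.

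The upper bound for convex curves is known as Grassmann convexity. It was proved in [ShSh] for $n=3$ and in [SSS1] for $k=1,n-2$. For $k\ge2$, [SSS2] gives the bound $(n-k+1)^{2k-1}/2^{k-2}$. We need the convex case in a refined form (Proposition 1), as the starting point both for the converse implication and for the bound on nonconvex curves.

For $k=0$ and arcs with only simple flattenings, Theorem B is the Rolle-type estimate of [KPT], which goes back to [VP]. For $k=0$, Theorem C is classical in the geometry of orders, cf. [Sch]. The method of splitting off zeros one at a time follows [So] and [SSS1]. The positive moves of §3 come from [SSS2].

Theorems A, B and C are proved in §§2, 3 and 4. Two consequences are given in §5.

## §2. Proof of Theorem A

The plan is as follows. Proposition 1 bounds the degree for convex curves. By duality this gives the converse for $k=n-1$. The general converse, Proposition 2, is reduced to that case by projecting the curve from its own points.

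**Some notation.** From now on $N=n+1$, $m=k+1$ and $d=m(N-m)$. Any finite subset of a circle lies in an open arc, so it suffices to treat curves on an open interval $J$. For the induction we only require in this section that $\gamma$ be defined, smooth and nondegenerate on an open dense set $\Omega\subset J$. Continuity assumptions will be stated explicitly.

For $t\in\Omega$ let $F_j(t)$ be the span of $\gamma(t),\dots,\gamma^{(j-1)}(t)$. For $L\subset\mathbb R^N$ of codimension $m$, regard the linear forms in $L^\perp$ as functions on the curve, and let $W_L$ be the Wronskian of a basis of $L^\perp$. Thus $W_L=\det H$, where $H(t)$ is the matrix of $F_m(t)\to\mathbb R^N/L$.

Intersections of $L$ with $D_k(\gamma)$ are solutions of $H(t)\xi=0$. An intersection is transversal when $H(t)$ has corank one and $H'(t)\xi\notin\operatorname{im}H(t)$. Hence $\deg D_k(\gamma)$ is the supremum of the number of simple zeros of $W_L$ in $\Omega$.

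For $t\in\Omega$ let $u_{t,0},\dots,u_{t,n}$ be the basis of forms dual to the vectors $\gamma^{(i)}(t)$. Then $u_{t,i}$ vanishes at $t$ to order $i$. If $L^\perp$ has a basis with orders $i_1<\dots<i_m$ at $t$, then $W_L$ has order $q=\sum i_r-\binom m2$ there. In particular, its zeros in $\Omega$ are isolated.

If $q>0$, some order $i\ge1$ occurs while $i-1$ does not. Add $\varepsilon u_{t,i-1}$ to the basis element of order $i$. The Wronskian becomes
$$(x-t)^{q-1}\big((x-t)a(x)+\varepsilon b(x)\big),\qquad a(t)b(t)\ne0 .$$
For small $\varepsilon\ne0$ it has a new simple zero close to $t$ and different from $t$. Any given finite set of simple zeros away from $t$ persists. We call this a *splitting step*. The required smallness of $\varepsilon$ is locally uniform in $t$ and in the basis with the given orders.

**2.1. Lemma.** *Suppose $F_m$ extends continuously near $t_0$ and $F_m(t_0)\cap L\neq0$. Then arbitrarily close to $(t_0,L)$ there is a pair $(t,L')$ such that $t\in\Omega$ is a simple zero of $W_{L'}$.*

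*Consequently, suppose that on each of $Z$ nonoverlapping intervals $F_m$ is continuous and $\det(F_m(t)\to\mathbb R^N/L)$, computed in a continuous frame, changes sign. Then $\deg D_k(\gamma)\ge Z$.*

*Proof.* Take $t_1\in\Omega$ near $t_0$. Move $L$ by a linear map close to the identity which sends $F_m(t_0)$ to $F_m(t_1)$. Then make a splitting step at $t_1$. For the second claim treat the intervals one at a time, since sign changes and simple zeros survive small perturbations. ∎

**2.2. Lemma.** *Let $U\subset\Omega$ be an open interval containing $s$.*

1. *There is $L$ such that $W_L$ has at least $d$ simple zeros in $U$.*
2. *If $P$ is an $m$-dimensional subspace with $P\cap F_{N-m}(s)\ne0$, one can require in addition that $L\cap P\ne0$.*

*Proof.* For $\varepsilon\in\mathbb R^d$ let $L(t;\varepsilon)$ be the common kernel of the forms
$$\varphi_r=u_{t,N-m+r-1}+\sum_{l=1}^{N-m}\varepsilon_{(r-1)(N-m)+l}\;u_{t,N-m+r-1-l},\qquad r=1,\dots,m .$$
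Thus $L(t;0)=F_{N-m}(t)$. Let $O_q$ be the set of $(t,\varepsilon_1,\dots,\varepsilon_q)\in U\times(\mathbb R\setminus0)^q$ for which, with the remaining parameters set to zero, the Wronskian has at least $q$ simple zeros in $U\setminus\{t\}$. This set is open, and $O_0=U$. Switching on $\varepsilon_{q+1}$ is a splitting step. Therefore:

(⋆) if $o\in O_q$, then $(o',\varepsilon_{q+1})\in O_{q+1}$ for all $o'$ near $o$ and all small $\varepsilon_{q+1}\ne0$.

This proves 1.

For 2 put $h(t;\varepsilon)=\det(\varphi_r|_P)$. This function is affine in each $\varepsilon_i$, and $h(s;0)=0$. For $t\neq s$ near $s$ we have $h(t;0)\ne0$, because the Wronskian of $P^\perp$ has isolated zeros.

The polynomial $h(s;\cdot)$ is nonzero, because a generic $L$ has the form $L(s;\varepsilon)$. Indeed, a generic $L^\perp$ meets the span of any $N-m+1$ consecutive forms $u_{s,i}$ in a line with nonzero last coefficient.

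By (⋆) we can thus choose $\varepsilon$ with $h(s;\varepsilon)\ne0$ and with each truncation $(s,\varepsilon_1,\dots,\varepsilon_q)$ in $O_q$. The function $h$ vanishes at some truncation $o\in O_q$ but not at the next one. Write
$$h(o',\varepsilon_{q+1},0,\dots,0)=h_0(o')+\varepsilon_{q+1}h_1(o'),\qquad h_0(o)=0\ne h_1(o).$$
For $t\ne s$ near $s$, the polynomial $h_0(t,\cdot)$ is nonzero. So there are points $o'$ arbitrarily close to $o$ with $h_0(o')\ne0$. By (⋆), the point $(o',-h_0(o')/h_1(o'))$ then lies in $O_{q+1}$. At this point $h=0$ and $\partial h/\partial\varepsilon_{q+1}\ne0$.

Switch on the remaining parameters one by one, each time correcting $\varepsilon_{q+1}$ slightly to keep $h=0$. By (⋆) we reach a point of $O_d$ with $h=0$. ∎

Part 1 is the inequality of Theorem A. We turn to upper bounds.

Let $f_j$ be the matrix unit in position $(j+1,j)$. Suppose $G'=GK$, where $K_{ij}=0$ for $i>j+1$. Suppose also that $G=\Lambda R$, with $\Lambda$ lower unitriangular and $R$ invertible upper triangular. The matrix $\Lambda^{-1}\Lambda'=RKR^{-1}-R'R^{-1}$ is strictly lower triangular, so
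$$\Lambda'=\Lambda\sum_j K_{j+1,j}\frac{R_{j+1,j+1}}{R_{jj}}\,f_j. \tag{1}$$

A *configuration* is an $m\times N$ matrix $v$ of rank $m$, with columns $v_1,\dots,v_N$. Put
$$\Delta(v)=\det(v_1,\dots,v_m),\qquad r_j=\operatorname{rank}(v_j,\dots,v_N),\qquad d(v)=\sum_{j=1}^N r_j-\binom{m+1}2,$$
and $r_{N+1}=0$. Then $d(v)\le d$, with equality if the last $m$ columns are independent.

**Proposition 1.** *Let $g(0)=1$ and $g'=g\sum w_jf_j$ on $[0,T]$, where the $w_j$ are positive and piecewise continuous. Then $\Delta(vg(t))$ has at most $d(v)$ zeros in $(0,T)$.*

The proof uses a form of the known principle that convex arcs stay convex when deformed with fixed end flags, cf. [MSh].

*Proof.* Let $L=\ker v$. Let $\mathfrak a$ be the $d$-dimensional space of $N\times N$ matrices $B$ with $\operatorname{im}B\subset L\subset\ker B$. The product of any two such matrices is zero.

Put $\Pi=\{p: r_p>r_{p+1}\}$. For $j\notin\Pi$ there is $x_j\in L$ whose first nonzero coordinate is the $j$-th. For $p\in\Pi$ there is a row vector $\varphi_p\in L^\perp$ whose last nonzero coordinate is the $p$-th. The matrices $x_j\varphi_p$ form a basis of $\mathfrak a$, and those with $j>p$ are strictly lower triangular. The number of the others is $\sum_{p\in\Pi}p-\binom{m+1}2=d(v)$. So the strictly lower triangular matrices have codimension at most $d(v)$ in $\mathfrak a$.

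Suppose there are zeros $t_1<\dots<t_Z$ with $Z>d(v)$. The span of the first $m$ columns of $g(t_i)$ contains a nonzero vector $y_i\in L$ and is annihilated by a nonzero $\psi_i\in L^\perp$. Then $A_i=y_i\psi_i\in\mathfrak a$, and $g(t_i)^{-1}A_ig(t_i)$ is strictly upper triangular. Some nontrivial combination $\sum\beta_iA_i$ is strictly lower triangular. For $s\in\mathbb R$ put
$$B(t)=\sum_{t_i\le t}\beta_iA_i,\qquad G_s(t)=(1+sB(t))\,g(t).$$
Between the $t_i$ we have $G_s'=G_s\sum w_jf_j$. At $t_i$ the matrix $G_s$ is multiplied on the right by the upper unitriangular matrix $1+s\beta_i\,g(t_i)^{-1}A_ig(t_i)$. Hence its leading principal minors are continuous in $(s,t)$.

Let $\Sigma$ be the set of $s$ for which all these minors are positive on $[0,T]$. It is open and contains $0$. For $s\in\Sigma$ write $G_s=\Lambda_sR_s$ as above. The factor $\Lambda_s$ is continuous in $t$ and starts at $1$. By (1) its entries are nonnegative and nondecreasing. Since $G_s(T)$ is lower unitriangular, we get entrywise
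$$0\le\Lambda_s(t)\le\Lambda_s(T)=(1+sB(T))\,g(T).$$
So on bounded subsets of $\Sigma$ both $\Lambda_s$ and $R_s=\Lambda_s^{-1}G_s$ are uniformly bounded. The diagonal entries of $R_s$ are positive with product $1$, so they are also bounded away from zero. Hence $\Sigma$ is closed, and $\Sigma=\mathbb R$.

Let $g_j$ be the columns of $g$. The first column $g_1+sBg_1$ of $G_s$ is a positive multiple of that of $\Lambda_s$. It is therefore nonnegative for all real $s$, which forces $B(t)g_1(t)=0$. Between the jumps $B$ is constant and $g_j'=w_jg_{j+1}$. So $B$ annihilates all the $g_j$, and $B\equiv0$. Then all $\beta_i$ vanish, a contradiction. ∎

**2.3. Lemma.** *If $\gamma$ extends continuously to $J$ and $\deg\gamma=n$, then $\deg D_k(\gamma)=d$ for every $k$.*

*Proof.* Lift $\gamma$ to the unit sphere. By Lemma 2.1 every linear form changes sign on it at most $n$ times. Let $W_L$ have $Z$ simple zeros in $\Omega\cap(\alpha,\beta)$, where $[\alpha,\beta]\subset J$. Put
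$$\gamma_\varepsilon(t)=(\pi\varepsilon)^{-1/2}\int_\alpha^\beta e^{-(t-x)^2/\varepsilon}\gamma(x)\,dx .$$
Near these zeros $\gamma_\varepsilon\to\gamma$ with all derivatives, so the zeros persist for small $\varepsilon$.

Laguerre's rule of signs [PS, Part V, Ch. 1] says that the Laplace transform of a nonzero continuous function on a compact interval has no more real zeros, with multiplicities, than the function has sign changes. Up to a positive factor, a linear form on $\gamma_\varepsilon$ is such a transform. Hence $\gamma_\varepsilon$ is convex on $\mathbb R$.

Distinct osculating flags of $\gamma_\varepsilon$ are transversal, since a hyperplane containing $F_j(t)+F_{N-j}(t')$ would have multiplicity at least $N$. Choose coordinates in which, for each $i$, its osculating space $F_i(\beta+1)$ is spanned by the last $i$ basis vectors. Then its Wronski matrix factors as $\Lambda R$ on $[\alpha,\beta]$, and the coefficients in (1) do not vanish. Changing signs of coordinates makes them positive. Proposition 1, applied to $g=\Lambda(\alpha)^{-1}\Lambda$, gives $Z\le d$. ∎

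**2.4. Lemma.** *Suppose that $F_m$ extends continuously to $J$ and $\deg D_k(\gamma)=d$. Let $s\in\Omega$.*

1. *$F_{N-m}(s)\cap F_m(t)=0$ for all $t\ne s$ in $J$.*
2. *If $m\le N-2$, the projection $\bar\gamma$ of $\gamma$ from $\gamma(s)$ satisfies the same hypotheses in $\mathbb RP^{n-1}$, with the same $m$.*

*Proof.* If 1 fails, apply Lemma 2.2 with $P=F_m(t)$ and $U$ away from $t$. Lemma 2.1 then produces a $(d+1)$-st simple zero near $t$, which is impossible.

For 2 write $\bar\gamma(t)=(\gamma(t)\bmod\gamma(s))/(t-s)$. This curve is smooth and nondegenerate at $s$. It is nondegenerate at the other points of $\Omega$, except for the discrete set where $\gamma(s)\in F_n(t)$. By 1, its osculating space $\bar F_m$ is continuous on $J$.

Let $W_{\bar L}$ have $Z$ simple zeros. After perturbing $\bar L$ we may assume $W_{\bar L}(s)\ne0$. For the preimage $L$ of $\bar L$ we have $W_L=(t-s)^mW_{\bar L}$. Now $m$ splitting steps at $s$ give $Z+m$ simple zeros. So $Z\le d-m=m(N-1-m)$. ∎

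**Proposition 2.** *If $F_m$ extends continuously to $J$ and $\deg D_k(\gamma)=d$, then $\deg\gamma=n$.*

*Proof.* We use induction on $N-m$. Let $m=n$. The dual curve $\gamma^*=F_n^\perp$ is continuous on $J$ and nondegenerate on $\Omega$, with osculating spaces $F_{N-j}^\perp$. It has degree $\deg D_{n-1}(\gamma)=n$. By Lemma 2.3, $\deg\gamma=\deg D_{n-1}(\gamma^*)=n$.

Let $m<n$, and suppose a linear form has $n+1$ simple zeros in $\Omega$. Project from one of them. By Lemma 2.4(1), the projected curve is continuous at the other $n$ zeros, and the induced form changes sign there. Lemma 2.1 gives $\deg\bar\gamma\ge n$. But Lemma 2.4(2) and the induction hypothesis give $\deg\bar\gamma=n-1$. ∎

*End of the proof of Theorem A.* Proposition 2 gives $1\Rightarrow3$, Lemma 2.3 gives $3\Rightarrow2$, and taking $k=0$ gives $2\Rightarrow1$. A convex curve clearly has degree $n$.

Conversely, let $\gamma$ be locally convex of degree $n$. Then Lemma 2.4 applies for all $m$. For $n=1$ it says that $\gamma$ is injective, hence convex. Let $n\ge2$. Part 1 with $m=n$ shows that the projection from any point of $\gamma$ is locally convex. Part 2 with $m=1$ shows that the projection has degree $n-1$. By induction it is convex. So every hyperplane through a point of $\gamma$ has total multiplicity at most $1+(n-1)$. ∎

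## §3. Proof of Theorem B

We encode an arc by a sequence of moves on configurations. Turning points and the zeros counted by the $z_j$ give exceptional moves. We remove these moves at the price of extra columns, and then apply Proposition 1.

**Some notation.** For a configuration $v$ put $v_{N+1}=0$ and
$$c_j(v)=r_{j+1}-\max(m-j,0),\qquad 0\le j\le N.$$
Then $\sum_jc_j(v)=d(v)$. If the last $m$ columns are independent, then $c_j(v)=c_j$. We use the following moves, in which $p>0$ and $b\ge0$.

| Move | Effect | Cost |
|---|---|---|
| $P_j$, $j\le N$ | $v_j\mapsto pv_j+bv_{j+1}$ | $0$ |
| $S_j$, $j<N$ | negate $v_{j+1},\dots,v_N$; also negate the first row if $m-j$ is positive and odd | $c_j(v)$ |
| $X_j$, $j<N$ | $(v_j,v_{j+1})\mapsto(-v_j+bv_{j+1},\,-v_{j+1})$ | $c_{j-1}(v)+c_{j+1}(v)$, plus $1$ if $j=m$ |
| $C_j$, $m\le j\le N$ | $v_j\mapsto-v_j+bv_{j+1}$, then negate $v_{j+1},\dots,v_N$ | $r_j$ |

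All moves preserve the ranks $r_i$, and $S_j$ preserves $\Delta$. A *chain* is a finite sequence of configurations joined by moves. Its *budget* is $d(v)$ plus the total cost. Its *variation* is the number of sign changes of $\Delta$ along it, with zeros omitted.

The moves $C_j$ are auxiliary. For $j\ge m$ we have:

(⋆⋆) $S_j$ is $C_{j+1}$ with $b=0$, and $X_j$ is $C_j$ followed by $S_{j+1}$ (omitted if $j+1=N$). These substitutions preserve the cost.

**Proposition 3.** *A chain consisting of $P$-moves, $s_j$ moves $S_j$ and $z_j$ moves $X_j$ $(1\le j\le n)$ has variation at most*
$$d+z_m+\sum_{j=1}^n c_j(s_j+z_{j-1}+z_{j+1}).$$

We need two lemmas.

**3.1. Lemma.** *A chain of $P$-, $S$- and $X$-moves has a dual chain of $(N-m)\times N$ configurations with the same variation and budget. In the dual chain, $P$-moves become sequences of $P$-moves, and $S_j,X_j$ become $S_{N-j},X_{N-j}$.*

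*Proof.* Take a matrix whose rows are a basis of $\ker v$. Negate its alternate columns and reverse the order of the columns. By the standard identity for complementary minors, the result $v^*$ can be normalized so that the maximal minors satisfy
$$p_{I^*}(v^*)=p_I(v),\qquad I^*=\{N+1-i:\ i\notin I\}.$$
In particular $\Delta(v^*)=\Delta(v)$. This formula gives the following correspondences.

- Adding $bv_{j+1}$ to $v_j$ corresponds to the same operation with index $N-j$.
- Multiplying $v_j$ by $p\neq0$ corresponds to dividing $v^*_{N+1-j}$ by $p$ and multiplying all maximal minors by $p$.
- $S_j$ corresponds to $S_{N-j}$, because $|I^*\cap(N-j,N]|=|I\cap(j,N]|+j-m$ and both moves preserve $\Delta$.

The first two rules give the assertions on $P_j$ and $X_j$.

The projection of $\ker v$ to the first $j$ coordinates has dimension $j-m+r_{j+1}$. This is the rank of the last $j$ columns of $v^*$. Hence $c_{N-j}(v^*)=c_j(v)$, and the budgets agree. ∎

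**3.2. Lemma.** *Consider a chain of $P$-moves, $C$-moves, and moves $S_i,X_i$ with $i<m$. If moves of the last kind occur, assume $r_{m+1}=m$. If the chain contains a $C$-move, then there is a chain of $m\times(N+1)$ configurations satisfying the same assumptions, with one $C$-move fewer, the same $S$- and $X$-moves, the same budget, and no smaller variation.*

*Proof.* Let $v\to v'$ be a move $C_j$ of the chain. Put
$$\hat v=(v_1,\dots,v_{j-1},\,v'_j,\,-v_j,\,-v_{j+1},\dots,-v_N).$$
Its ranks are $\hat r_i=r_i$ for $i\le j$ and $\hat r_{i+1}=r_i$ for $i\ge j$. So $d(\hat v)=d(v)+r_j$. We build the new chain forwards and backwards from $\hat v$.

For a configuration $u$ of the old chain put
$$u^\pm=(u_1,\dots,u_j,\,u_{j+1},\,\pm u_{j+1},\dots,\pm u_N).$$
For $j=N$ this means $(u,0)$. Since $j\ge m$, we have $\Delta(u^\pm)=\Delta(u)$.

Fix a small $\eta>0$. Let $T_i^\pm$ replace column $i$ by $\eta\cdot(\text{column }i)\pm(\text{column }i+1)$. Then $T_i^+$ is a $P$-move and $T_i^-$ is the inverse of a $P$-move. As $\eta\to0$,
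$$T^+_{j+1}\hat v\to(v')^+,\qquad T^-_{j+1}T^-_j\hat v\to v^- .$$

Let $u\to u'$ be any other move of the old chain, of index $i$. Its *copy* is the move of the same type and parameters, with index $i$ if $i\le j$ and index $i+1$ if $i>j$. For $i\le j$ the copy takes $u^\pm$ exactly to $(u')^\pm$; for $X_i$ this uses $i+1\le m\le j$. For $i>j$ the copy does not involve column $j+1$, and it takes the other columns of $u^\pm$ to those of $(u')^\pm$.

Starting at $T^+_{j+1}\hat v$, apply the copies of the later moves in order, each followed by $T^+_{j+1}$. Starting at $T^-_{j+1}T^-_j\hat v$, apply the inverses of the copies of the earlier moves in reverse order, each followed by $T^-_{j+1}$. Read forwards, the result is a chain through $\hat v$.

As $\eta\to0$, its terms corresponding to the old configurations $u$ tend to $u^-$ before the removed move, and to $u^+$ after it. So for small $\eta$ the variation does not decrease.

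The formulas for $\hat r_i$ show that copies of $C$-moves keep their costs. The costs of $S_i,X_i$ with $i<m$ depend only on $r_1,\dots,r_{m+1}$. If such moves occur, these ranks equal $m$ in both chains. The cost $r_j$ of the removed move has been added to $d(v)$, so the budget is unchanged. ∎

*Proof of Proposition 3.* Perturb the initial configuration so that its last $m$ columns are independent. The variation does not decrease, and the claimed bound is now the budget. By Lemma 3.1 we may assume $m\le N-m$, so that $r_{m+1}=c_m=m$.

Use (⋆⋆) and remove all $C$-moves by Lemma 3.2. The remaining $S$- and $X$-moves have index less than $m$. In the dual chain their indices exceed the number of rows. So (⋆⋆) and Lemma 3.2 remove them as well.

We are left with a chain of $P$-moves, which starts at some configuration $v$ and has budget $d(v)$. After positive rescaling of columns, each move has $p=1$. The chain is then a sequence of values of $vg(t)$, where $g'=g\sum w_jf_j$ with nonnegative step functions $w_j$. Adding a small positive constant to each $w_j$ preserves the sign changes. Proposition 1 now applies. ∎

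We return to curves.

**3.3. Lemma.** *The osculating flag of an arc of finite type has a smooth orthonormal frame $G=(e_1,\dots,e_N)$ with*
$$e_j'=\kappa_je_{j+1}-\kappa_{j-1}e_{j-1}\qquad(\kappa_0=\kappa_N=0).$$
*At each point $\kappa_j$ vanishes to order $a_{j+1}-a_j-1$. Conversely, smooth functions $\kappa_j$ with zeros of finite order define an arc $e_1(t)$ of finite type with this frame.*

*Proof.* Near $t_0$ choose coordinates in which the $i$-th coordinate of $\gamma$ has order $a_i$. Let $g_1=\gamma/\gamma_1$. Inductively, let $w_j$ be the $(j+1)$-st entry of $g_j'$, and let $g_{j+1}=g_j'/w_j$. Then $g_j$ is smooth, its entries above the $j$-th vanish, its $j$-th entry is $1$, and its $i$-th entry has order $a_i-a_j$ for $i>j$. So $w_j$ has order $a_{j+1}-a_j-1$. Gram–Schmidt orthogonalization multiplies $w_j$ by a nonvanishing function and gives $\kappa_j$.

For the converse, normalize $G(t_0)=1$ and integrate (1). ∎

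Thus the interior turning points of index $j$ are the points where $\kappa_j$ changes sign.

*Proof of the inequality in Theorem B.* A small perturbation of $E$ does not increase the $z_j$, by Rolle's theorem. By Sard's theorem we may therefore assume that all the zeros they count are simple, interior, and located at nondegenerate points.

Choose coordinates in which $E_i$ is spanned by the last $i$ basis vectors. Then $z_j$ counts the zeros of the leading principal minor $\delta_j$ of $G$. We have $\delta_j'=\kappa_j\tilde\delta_j$, where $\tilde\delta_j$ is the same minor with $e_{j+1}$ in place of $e_j$. So $\kappa_j$ and $\tilde\delta_j$ are nonzero near each zero of $\delta_j$.

Let $A$ be a configuration with kernel $L$, and let $W_L$ have $Z$ simple zeros at interior nondegenerate points. Then $\Delta(AG(t))$ has at least $Z$ sign changes.

Cut the interval into short pieces, with the zeros of all $\kappa_j$ among the cuts. On each piece replace the motion of $G$ by successive rotations in the planes $(e_j,e_{j+1})$ through the angles $\int\kappa_j$. As the mesh tends to zero, this broken path converges uniformly to $G$, so the $Z$ sign changes persist.

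On the broken path $\delta_j$ varies only during rotations of index $j$, with derivative $\tilde\delta_j$ in the angle. It is therefore monotone near each original zero, and it changes sign exactly $z_j$ times. After a slight rotation of the whole path, no $\delta_j$ vanishes at a vertex.

Choose the signs of the frame vectors so that initially all angles are nonnegative. Whenever $\kappa_j$ changes sign, negate $e_{j+1},\dots,e_N$, and negate the first row of $A$ if the definition of $S_j$ requires it. Then all angles stay nonnegative and $\Delta(AG)$ is unaffected.

At each vertex write $G=\Gamma R$, with $\Gamma$ lower triangular and $R$ upper unitriangular. Put $v=A\Gamma$, so that $\Delta(v)=\Delta(AG)$. A sign change of $\kappa_j$ acts on $v$ as $S_j$. A $2\times2$ computation shows that the rotation of index $j$ through $\theta$ acts by
$$(v_j,v_{j+1})\mapsto(\rho\, v_j+\sin\theta\,v_{j+1},\ v_{j+1}/\rho),\qquad \rho=\cos\theta+R_{j,j+1}\sin\theta, \tag{2}$$
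and multiplies $\delta_j$ by $\rho$.

If $\rho>0$, this is a composition of $P$-moves. If $\rho<0$, it is $X_j$ followed by positive rescalings, and this happens exactly $z_j$ times. Proposition 3 gives the required bound on $Z$. ∎

It remains to show that the bound is attained. For $Q\subset\{1,\dots,n\}$ let $\sigma_Q$ be the diagonal sign matrix with first entry $1$ whose $j$-th and $(j+1)$-st entries differ exactly when $j\in Q$. A *$Y$-move* is a move $v_{j+1}\mapsto v_{j+1}+av_j$ with $a>0$.

**3.4. Lemma.** *Let $\mu(t)$ be the column $(t^{a_i}/a_i!)$, where $0=a_1<\dots<a_N$ are integers. There is a configuration $A$, obtained from $(1_m\,|\,0)$ by $Y$-moves and with independent last $m$ columns, such that for every $Q$ the Wronskian of $A\sigma_Q\mu(t)$ has at least $\sum_{j\in Q}c_j$ sign changes on $t>0$.*

*Proof.* By the Cauchy–Binet and Vandermonde formulas, this Wronskian equals
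$$\sum_{|I|=m} K_I\,p_I(A\sigma_Q)\,t^{\sum_{i\in I}a_i-\binom m2},\qquad K_I>0 .$$
Pass from $I_0=\{1,\dots,m\}$ to $I_d=\{N-m+1,\dots,N\}$ in $d$ steps, each replacing an element $j$ by a nonelement $j+1$. The index $j$ is used $c_j$ times, since $|I\cap(j,N]|$ grows from $\max(m-j,0)$ to $\min(m,N-j)$.

At each step apply the $Y$-move of index $j$ with a small parameter. By induction, after $q$ steps $p_{I_q}>0$, and $p_I=0$ unless $I\le I_q$ componentwise. So each step perturbs the Wronskian slightly and gives it a new leading term. The sign of that term is opposite to the previous leading sign exactly when $j\in Q$. In that case a new sign change appears at large $t$. The old ones persist, for all $Q$ at once, if the parameter is small enough. ∎

**3.5. Lemma.** *If the last $m$ columns of $v$ are independent, then $P$-moves can bring the row space of $v$ arbitrarily close to that of $A$.*

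*Proof.* Let $\mathcal S$ be the closure of the set of row spaces obtained from $(0\,|\,1_m)$ by $P$-moves. Shrinking the first $N-m$ columns of $v$ shows that every point of $\mathcal S$ can be approached from $v$. Moves with $b\to\infty$ shift columns to the left, so $\mathcal S$ contains the row space of $(1_m\,|\,0)$.

A $P$-move followed by a $Y$-move equals a $Y$-move followed by $P$-moves. The only nontrivial case is
$$\begin{pmatrix}1&0\\b&1\end{pmatrix}\begin{pmatrix}1&a\\0&1\end{pmatrix}=\begin{pmatrix}1&\frac a{1+ab}\\0&1\end{pmatrix}\begin{pmatrix}\frac1{1+ab}&0\\b&1+ab\end{pmatrix}.$$
Since $Y$-moves fix the row space of $(0\,|\,1_m)$, they preserve $\mathcal S$. So $\mathcal S$ contains the row space of $A$. ∎

*Proof of sharpness in Theorem B.* Take $A$ from Lemma 3.4 with $a_i=i-1$. Note that $\Delta(A)=1$. The Wronski matrix of $\mu$ is $\exp(t\sum f_j)$, which for $t>0$ is a limit of products of $P$-moves. So some chain of $P$-moves starting at $A\sigma_Q$ has variation at least $\sum_{j\in Q}c_j$. This gives three kinds of blocks.

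- Starting at $A\sigma_{\{1,\dots,n\}}$, we get variation at least $d$ using only $P$-moves.
- Starting at $A$ with the move $S_j$, and using $Q=\{j\}$, we get variation at least $c_j$.
- Starting at $A$ with the move $X_j$ and $b=0$, and using $Q=\{j-1,j+1\}\cap[1,n]$, we get variation at least $c_{j-1}+c_{j+1}$. If $j=m$, the move itself gives one more sign change.

These counts persist for small $b>0$ and for initial configurations with nearby row spaces. Begin with the first block. Using Lemma 3.5, append for each $j$ exactly $s_j$ blocks of the second kind and $z_j$ blocks of the third kind. The resulting chain attains the bound of Proposition 3.

We now realize this chain by frames, starting from $G=1$. As $\theta$ runs over $(0,\pi)$, the vector $(\rho,\sin\theta)$ in (2) runs over all directions of the open upper half-plane, and $\rho$ has exactly one zero, which is simple. So, up to positive rescalings of columns, each $P_j$ is realized by a rotation during which no $\delta_i$ vanishes. Each $X_j$ is realized by a rotation during which only $\delta_j$ vanishes, once and simply. Each $S_j$ reverses the direction of the later rotations of index $j$.

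This gives step functions $\kappa_j$. Approximate each of them in $L^1$ by a smooth function with exactly $s_j$ zeros, all simple and placed at the moves $S_j$, keeping the prescribed signs. The frame changes uniformly little, so the sign changes of $\Delta$ persist. Near each former zero of $\delta_j$ we still have $\delta_j'=\kappa_j\tilde\delta_j\ne0$. Hence $\delta_j$ has exactly $z_j$ zeros, all simple.

By Lemma 3.3 the arc $e_1(t)$ has the prescribed data. By Lemma 2.1 it attains the bound. ∎

## §4. Proof of Theorem C

On a small interval, $t_0$ is the only possible degenerate point. Take $E$ transversal to the osculating flag at $t_0$. After shrinking the interval all $z_j$ vanish, and Theorem B gives the upper bound.

For the lower bound take $\mu$ and $A$ from Lemma 3.4, with the orders $a_i$ of $\gamma$ at $t_0$. Let $\sigma=\sigma_{\{1,\dots,n\}}$, and let $Q$ be the set of $j$ for which $a_{j+1}-a_j$ is even. The Wronskian of $A\sigma\mu(t)$ has at least $\sum_j c_j=d$ sign changes on $t>0$. Since $\sigma\mu(-t)=\sigma_Q\mu(t)$, it has at least $\sum_{j\in Q}c_j$ more on $t<0$.

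In suitable coordinates, the curves $\big(\varepsilon^{-a_i}\gamma_i(t_0+\varepsilon t)\big)_i$ converge to $\mu(t)$ as $\varepsilon\to0$, with all derivatives on compact sets. These curves are projectively equivalent to arbitrarily short pieces of $\gamma$. All the sign changes persist, and Lemma 2.1 completes the proof. ∎

## §5. Closed curves, Sturm theory, etc.

**Closed curves.** Let $\gamma$ be a closed curve of finite type, with $s_j$ and $z_j$ counted over one period. Apply Theorem B to $\gamma$ traversed $q$ times from a generic starting point, divide by $q$, and let $q\to\infty$. The constant term disappears:
$$\deg D_k(\gamma)\le z_{k+1}+\sum_{j=1}^nc_j(s_j+z_{j-1}+z_{j+1}).$$

**A separation theorem.** Let $y_1,\dots,y_N$ be a fundamental system of any equation $y^{(N)}+p_1y^{(N-1)}+\dots+p_Ny=0$ with smooth real coefficients on a compact interval. Let $z_j$ be the number of zeros, with multiplicities, of the Wronskian of $y_1,\dots,y_j$. By Theorem B and Lemma 2.1, the Wronskian of any $m$ independent solutions changes sign at most
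$$m(N-m)+z_m+\sum_{j=1}^{N-1}\min(j,N-j,m,N-m)\,(z_{j-1}+z_{j+1})$$
times. This is optimal for all values of the $z_j$. For $N=2$ it is the count given by Sturm's separation theorem.

**Problem.** By Theorem A, a closed locally convex curve which is not convex has $\deg D_k(\gamma)>(k+1)(n-k)$. What is the least possible degree of $D_k(\gamma)$ for such curves?

## References

[KPT] P. Koiran, N. Portier, S. Tavenas, *A Wronskian approach to the real τ-conjecture*, arXiv:1205.1015.

[MSh] M. Shapiro, *Topology of the space of nondegenerate curves*, Izv. Ross. Akad. Nauk Ser. Mat. 57 (1993).

[PS] G. Pólya, G. Szegő, *Problems and Theorems in Analysis II*, Springer, 1976.

[Sch] P. Scherk, *Über differenzierbare Kurven und Bögen I, II*, Časopis Pěst. Mat. Fys. 66 (1937), 165–191.

[ShSh] B. Shapiro, M. Shapiro, *Projective convexity in $\mathbb P^3$ implies Grassmann convexity*, Internat. J. Math. 11 (2000).

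[So] F. Sottile, *The special Schubert calculus is real*, Electron. Res. Announc. Amer. Math. Soc. 5 (1999).

[SS] V. Sedykh, B. Shapiro, *On two conjectures concerning convex curves*, arXiv:math/0208218.

[SSS1] N. Saldanha, B. Shapiro, M. Shapiro, *Grassmann convexity and multiplicative Sturm theory, revisited*, arXiv:1902.09741.

[SSS2] N. Saldanha, B. Shapiro, M. Shapiro, *Finiteness of rank for Grassmann convexity*, arXiv:2110.07389.

[Tu] J. Turgeon, *On the rank numbers of an arc*, Canad. J. Math. 22 (1970), doi:10.4153/CJM-1970-089-6.

[VP] M. Voorhoeve, A. J. van der Poorten, *Wronskian determinants and the zeros of certain functions*, Indag. Math. 37 (1975).
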